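\documentclass[a4paper,onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Extreme value laws for passive tracers at transport barriers and unstable fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the extreme value statistics of a passive tracer near the barriers and the unstable fixed points of a time-periodic two-dimensional flow. Islands are allowed and no decay of correlations is assumed. For an analytic flow, we prove that block maxima converge to an explicit law when almost every point of the separatrix through which tracers leave the barrier lies on a stable manifold of the chaotic sea. If only a positive fraction of its points do, barriers and hyperbolic fixed points still cannot change the asymptotic shape parameter. For a target at distance $\delta$ from them, blocks of length $\delta^{-2}$ follow an explicit non-Gumbel law. The mixing time defined by convergence to the Gumbel law is therefore at least of order $\delta^{-2}$, however fast the flow mixes. Degenerate fixed points do change the shape parameter: the local dimension is replaced by the degree of the stream function. For an array of vortices with targeted mixing, the constants are obtained in closed form.
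\end{abstract}
\maketitle

\section{Introduction}

A time-periodic incompressible flow in two dimensions usually mixes unevenly. Regular islands sit inside a chaotic sea, invariant curves separate one cell from the next, and tracers slow down near unstable fixed points. One would like to recognize these structures, and to attach time scales to them, from the record of a single trajectory. Extreme Value Theory (EVT) offers a way to do so, because the closest approach of a tracer to a target point is the extreme of a stationary time series \cite{collet,fft10}.

A convenient test case is the array of vortices introduced in \cite{benzekri,bachelard}. Tracers obey $\dot x=-\partial_y\Psi$, $\dot y=\partial_x\Psi$ with
\begin{equation}
\Psi=\alpha\sin[x+\epsilon\sin t+\alpha C_\epsilon(t)\cos y]\sin y,\qquad
C_\epsilon(t)=-2\sum_{n\ge0}\frac{\mathcal J_{2n+1}(\epsilon)}{2n+1}\cos(2n+1)t,
\label{psi}
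\end{equation}
where $\mathcal J_l$ are Bessel functions. The forcing preserves a barrier every $2\pi$ along the channel, while the motion between two barriers appears largely chaotic. Faranda, Leoncini and Vaienti \cite{flv} fitted the Generalized Extreme Value (GEV) distribution to block maxima of this flow. They defined a mixing time as the shortest block length at which the fitted parameters reach the values predicted by the local dimension. Numerically, they found that this time is short in the sea, long on the barriers, and longer still as the target approaches a fixed point. They attributed the last effect to the clustering of extremes measured by the extremal index.

The available theorems do not cover this situation. Limit laws at almost every target are known under a Young tower with exponential or polynomial tails, or similar quantitative assumptions \cite{chazottes,pene,su}, but barriers and fixed points have measure zero. Laws at periodic points are known for expanding maps and maps which induce to them \cite{fft12,fft13}, for toral automorphisms \cite{carvalho}, and for dispersing billiards and related maps with fast mixing \cite{carney}. Neutral fixed points have been treated for interval maps \cite{fftv,zw19}. All these results use a global description of the dynamics, which is not available for a flow with islands.

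In this paper we replace that description by a qualitative condition on finitely many curves, and on a single curve for the flow (\ref{psi}). A tracer which comes close to a barrier follows it from saddle to saddle and leaves along an unstable separatrix. We ask which share of this separatrix lies on stable manifolds of the sea. If the share is one, we obtain the limit law on the barrier, at the saddles and at all targets within a few radii of them. If the share is only positive, we still obtain the exact order of the closest approach, and hence the only possible shape parameter (Theorem~\ref{main}). The limit laws show that the mixing time of \cite{flv} diverges near these structures for a geometric reason (Corollary~\ref{time}). We also find fixed points which do alter the shape parameter (Theorem~\ref{degenerate}).

Section II recalls the facts we need from EVT and from Pesin theory. Section III develops the method. Section IV states and proves the results and applies them to Eq.~(\ref{psi}). Section V discusses their scope.

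\section{Extreme Value Theory in a chaotic sea}

Let $f$ be a $C^2$ area-preserving diffeomorphism of a closed Riemannian surface $\Omega$, for instance the period map of a flow. We write $|\cdot|$ for area or length. A \emph{sea} is an ergodic component with positive area and nonzero Lyapunov exponents, and $\nu$ is the normalized area on it. We represent the sea by the basin $\Lambda$ of $\nu$, the set of points whose forward empirical measures converge to $\nu$. This changes it only by a null set, because the normalized area on the basin is an invariant measure almost all of whose points are generic for $\nu$. Nothing is assumed about the rest of $\Omega$.

The closest approach to a target $\zeta$ in a block of length $m$ is
\[
R_m(\zeta)=\min_{0\le j<m}\dist(f^jx,\zeta),
\]
where $x$ has law $\nu$. The block maxima studied in \cite{flv} are $g_i(R_m)$, with
\[
g_1(r)=-\log r,\qquad g_2(r)=r^{-1/\beta},\qquad g_3(r)=C-r^{1/\beta},\qquad\beta>0 .
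\]
They are compared with the GEV distribution $\exp\{-[1+\kappa(u-\mu)/\sigma]^{-1/\kappa}\}$. If $\nu(R_m\ge rm^{-1/d})\to e^{-cr^d}$ for some $c>0$, the normalized maxima converge to GEV laws with
\begin{equation}
\kappa=0,\ \ \sigma=\frac1d\quad(g_1),\qquad\kappa=\frac1{\beta d}\quad(g_2),\qquad\kappa=-\frac1{\beta d}\quad(g_3).
\label{shape}
\end{equation}
The prediction tested in \cite{flv} is that $d$ is the local dimension, $d=2$.

For a disc $B=B(\zeta,r)$ put $S(n)=\nu(R_n(\zeta)\ge r)$, with $S(0)=1$. By invariance,
\begin{equation}
P(n):=S(n)-S(n+1)=\nu\{x\in B:\ f^jx\notin B\text{ for }1\le j\le n\}.
\label{P}
\end{equation}
Thus $P$ is nonincreasing, $S$ is convex and $P(n)\le1/(n+1)$. If $E$ is the event that $B$ is avoided during a given window of $n$ consecutive times, then
\begin{equation}
\nu(E\triangle f^{-1}E)=2P(n)\le2/(n+1).
\label{inv}
\end{equation}

We use the following results of Pesin theory \cite{pesin,pughshub,bp}. Almost all of $\Lambda$ is covered by countably many compact subsets, the Pesin blocks. The points of a block carry local stable and unstable $C^1$ arcs, which are transversal and depend continuously on the point in the $C^1$ topology. Nearby stable arcs of a block locally coincide or are disjoint. We call \emph{stable lamination} a compact family of disjoint arcs, which are graphs over a common interval in some chart and are cut from the images, under one iterate $f^n$ with $n\in\Z$, of the local stable arcs of one block. Each such lamination $\cL$ has two properties.
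\begin{itemize}
\item[(L1)] There are $C,\chi>0$ such that the $j$th image of every leaf has diameter at most $Ce^{-\chi j}$, $j\ge0$. In particular the leaves lie in $\Lambda$.
\item[(L2)] The holonomy along the leaves between two $C^1$ transversals is absolutely continuous. Its Jacobian is bounded away from $0$ and $\infty$ for uniformly transversal curves, and tends uniformly to $1$ as one transversal tends to the other in $C^1$.
\end{itemize}
By (L2) and Fubini's theorem, area on the union of the leaves is comparable to the product of length on a transversal and length along the leaves. Unstable laminations are defined with $f^{-1}$ and have the corresponding contraction and holonomy properties.

\section{The method of draining separatrices}

\subsection{From the absence of early returns to an exponential law}

This subsection contains three tools. The first is the usual argument for changing the initial distribution \cite{zw07}. The second is the factorization over blocks of Leadbetter \cite{leadbetter} and O'Brien \cite{obrien}, see also \cite{abadi}, with Hopf's argument in place of a mixing condition. The third is a version of O'Brien's formula for the rate.

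\begin{lemma}\label{change}
If $\nu'\ll\nu$ is a probability measure and $\nu(E_i\triangle f^{-1}E_i)\to0$, then $\nu'(E_i)-\nu(E_i)\to0$.
\end{lemma}

\begin{proof}
Let $g=d\nu'/d\nu$. For each fixed $j$, the difference between $\int_{E_i}g\,d\nu$ and $\int_{E_i}g\circ f^j\,d\nu=\int_{f^jE_i}g\,d\nu$ tends to zero. Hence $\limsup|\nu'(E_i)-\nu(E_i)|\le\|N^{-1}\sum_{j<N}g\circ f^j-1\|_{L^1(\nu)}$ for every $N$. The right side tends to zero by ergodicity.
\end{proof}

\begin{lemma}\label{factor}
As $a,b\to\infty$, $S(a+b)-S(a)S(b)\to0$ uniformly over all discs whose radius is below a fixed small constant.
\end{lemma}

\begin{proof}
Near a density point of a Pesin block, take a stable and an unstable lamination of positive area such that each leaf of one crosses each leaf of the other once, transversally. Choose a stable leaf $\ell^s$ at random according to normalized length on a fixed unstable leaf, and independently choose an unstable leaf $\ell^u$ in the symmetric way. Let $\nu'$ be the law of the intersection point $[\ell^s,\ell^u]$. By (L2), $\nu'$ is absolutely continuous with respect to area. It is carried by $\Lambda$, so $\nu'\ll\nu$.

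Fix $n\ge1$. Let $E^+$ and $E^-$ be the events that $B$ is avoided at the times $n\le j<b$ and $-a\le j\le-n$, respectively. Let $N_n$ be the set of $x$ such that $f^jx$ is within $Ce^{-\chi|j|}$ of $\partial B$ for some $|j|\ge n$. Summing the areas of these annuli gives $\nu(N_n)=O(e^{-\chi n})$, uniformly in $B$. Hence $\nu'(N_n)\to0$, also uniformly in $B$.

Let $\tilde\ell^s,\tilde\ell^u$ be independent copies of $\ell^s,\ell^u$. If $x=[\ell^s,\ell^u]\notin N_n$, then (L1) gives
\[
1_{E^+}(x)=1_{E^+}([\ell^s,\tilde\ell^u]),\qquad 1_{E^-}(x)=1_{E^-}([\tilde\ell^s,\ell^u]).
\]
The two points on the right are independent and have law $\nu'$. Therefore
\[
|\nu'(E^+\cap E^-)-\nu'(E^+)\nu'(E^-)|\le\nu'(N_n).
\]
Now let $a,b\to\infty$ along any sequence of discs. By Eq.~(\ref{inv}) and Lemma~\ref{change}, we may replace $\nu'$ by $\nu$ on the left, with an error $o(1)$. Enlarging the two windows to $0\le j<b$ and $-a\le j<0$ changes the three probabilities by $O(n/a+n/b)$ and turns them into $S(a+b)$, $S(b)$ and $S(a)$. Finally let $n\to\infty$.
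\end{proof}

\begin{lemma}\label{rate}
Consider a sequence of shrinking discs, with functions $S_i,P_i$, and times $T_i\to\infty$. Suppose that
\begin{itemize}
\item[(i)] $\limsup\,[1-S_i(\lfloor sT_i\rfloor)]\le c_+s$ for all $s>0$;
\item[(ii)] $\liminf T_iP_i(L_i)\ge c_-$ for every sequence of integers $L_i=o(T_i)$.
\end{itemize}
If $m_i/T_i\to s\in(0,\infty)$, all limit points of $S_i(m_i)$ lie in $[e^{-c_+s},e^{-c_-s}]$.
\end{lemma}

\begin{proof}
Interpolate $S_i$ linearly. The functions $s\mapsto S_i(sT_i)$ are convex and bounded, so every subsequence has a further one which converges locally uniformly on $(0,\infty)$. The limit is multiplicative by Lemma~\ref{factor} and is at least $1-c_+s$. It is therefore $e^{-cs}$ with $0\le c\le c_+$. By convexity the slopes converge too: $T_iP_i(\lfloor sT_i\rfloor)\to ce^{-cs}$. We can thus choose $s_i\to0$ so slowly that $\limsup T_iP_i(\lfloor s_iT_i\rfloor)\le c$. Then (ii) gives $c\ge c_-$.
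\end{proof}

\subsection{Tracers released along a separatrix}

The difficulty is condition (ii). With no rate of mixing, we must exclude returns during the whole interval up to $o(T_i)$. As in \cite{zw19,zw22}, we follow the tracers which leave the target until they have spread out. Here they spread along a separatrix, a set of zero area, and we compare them with typical tracers through the stable leaves.

Let $\gamma:\R\to\Omega$ be an unstable separatrix, parametrized as a $C^1$ immersion with $f(\gamma(b))=\gamma(b+1)$. A parameter $b$ is \emph{captured} by the sea if $\gamma(b)$ is an interior point of a leaf of a stable lamination and $\gamma$ is transversal to that leaf at $b$. The set $\cG$ of captured parameters is invariant under integer shifts. The \emph{share} of $\gamma$ is
\[
q=|\cG\cap[0,1)|.
\]
By (L2), $q>0$ as soon as $\gamma$ crosses transversally one stable lamination of positive area.

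\begin{lemma}\label{noreturn}
Let $I$ be a bounded open interval and $F:I\to\R$ a $C^1$ function with $F'\ne0$ almost everywhere. Let $\tau_i:I\to\Omega$ converge to $\gamma\circ F$ in $C^1$ on compact subsets. Let $\zeta_0\in\Omega$, $r_i\to0$ and $L_i\ge1$ satisfy $\nu(R_{L_i}(\zeta_0)<2r_i)\to0$. Then, for all $h\in F^{-1}(\cG)$ outside a set whose length tends to zero,
\[
\tau_i(h)\in\Lambda\qquad\text{and}\qquad f^j\tau_i(h)\notin B(\zeta_0,r_i)\quad\text{for }0\le j<L_i .
\]
\end{lemma}

\begin{proof}
There are countably many blocks and iterates, the arcs of a block vary continuously, and transversality is an open condition. Hence $F^{-1}(\cG)\cap\{F'\neq0\}$ is a countable union of compact sets $Y$ of the following kind. The set $Y$ lies in the interior of a compact interval $I'\subset I$ on which $\gamma\circ F$ is an embedded transversal of a stable lamination $\cL$, and it consists of the parameters at which this transversal meets the leaves. It suffices to prove the claim on each such $Y$.

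For large $i$, $\tau_i|_{I'}$ is also a transversal of $\cL$. Let $Y_i$ be the set of parameters at which it meets the leaves. The holonomy $Y\to Y_i$ tends uniformly to the identity, and its Jacobian tends to $1$. So $Y_i$ lies in a shrinking neighborhood of the compact set $Y$, and $|Y_i|\to|Y|$. It follows that $|Y\triangle Y_i|\to0$. For $h\in Y_i$ we have $\tau_i(h)\in\Lambda$ by (L1).

Fix $n$. The curves $\tau_i|_{I'}$ are uniformly bi-Lipschitz, so the parameters which visit $B(\zeta_0,r_i)$ at a time $j<n$ have length $O(r_i)$. Let $Y_i'\subset Y_i$ be the set of those which visit it at a time $n\le j<L_i$. Every point $x$ of the leaf through such a $\tau_i(h)$ satisfies
\[
\dist(f^jx,\zeta_0)<r_i+Ce^{-\chi j}\le2\max(r_i,Ce^{-\chi j}).
\]
The union of these leaves is contained in $\Lambda$, and its area is at least a constant times $|Y_i'|$. By invariance of area,
\[
|Y_i'|\le C'\Big[\nu(R_{L_i}(\zeta_0)<2r_i)+\sum_{j\ge n}e^{-2\chi j}\Big],
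\]
with $C'$ independent of $i$ and $n$. Let $i\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Results}

\subsection{Barriers and hyperbolic fixed points}

Until Section~\ref{sec:deg}, we assume that $\Omega$ and $f$ are real analytic. A \emph{saddle} is a hyperbolic fixed point with positive multipliers $e^{\pm\lambda}$. Its separatrices cut a neighborhood into four quadrants, and are parametrized by $\pm\lambda^{-1}$ times the logarithm of a linearizing coordinate.

A tracer in one quadrant leaves along the unstable separatrix which bounds it. This separatrix may be a \emph{connection}, that is, a stable separatrix of another saddle, as happens on a barrier. The tracer then enters a definite quadrant of that saddle, and so on. A \emph{chain} is a finite sequence of such consecutive quadrants at distinct saddles $p_1,\dots,p_N$, $N\ge1$. Its \emph{outlet} is the unstable separatrix which bounds the last quadrant.

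Let $\zeta_0$ be a saddle $p_1$ or any other point of its stable manifold. This includes every point of a connection. The \emph{sectors} at $\zeta_0$ are the four quadrants in the first case and the two sides of the stable manifold in the second. Each sector leads into one quadrant of $p_1$. We call a sector
\begin{itemize}
\item \emph{empty} if it has $\nu$-measure zero near $\zeta_0$;
\item \emph{drained} if it starts a chain whose outlet has share $q>0$;
\item \emph{fully drained} if it starts a chain whose outlet has share $q=1$.
\end{itemize}
Let $Q\subset T_{\zeta_0}\Omega$ be the union of the open cones tangent to the sectors which are not empty. Let $\D(w,r)$ be the disc of center $w$ and radius $r$ in the tangent plane. If $\zeta_0$ is a saddle, put $A=Df(\zeta_0)$ and
\[
\cE(w,r)=\{z\in Q\cap\D(w,r):\ A^jz\notin\D(w,r)\text{ for all }j\ge1\}.
\]
Otherwise put $\cE(w,r)=Q\cap\D(w,r)$. In both cases define
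\[
\Phi(w,r)=|\cE(w,r)|,\qquad\vartheta=\Phi(0,1)/\pi .
\]

\begin{theorem}\label{main}
(a) Suppose that every sector at $\zeta_0$ is empty or fully drained. Let $w\in T_{\zeta_0}\Omega$ and $\zeta_\delta=\exp_{\zeta_0}(\delta w)$. If $\delta\to0$ and $m\delta^2/|\Lambda|\to s\in(0,\infty)$, then
\begin{equation}
\nu\big(R_m(\zeta_\delta)\ge\delta r\big)\longrightarrow e^{-s\Phi(w,r)}\qquad\text{for all }r>0.
\label{law}
\end{equation}
(b) Suppose only that one sector at $\zeta_0$ is drained. Then there is $c>0$ such that, for all $r>0$, the limit points of $\nu\big(R_m(\zeta_0)\ge r\sqrt{|\Lambda|/m}\,\big)$ as $m\to\infty$ lie in $[e^{-\pi r^2},e^{-cr^2}]$.
\end{theorem}

We do not assume that the sea has positive density at $\zeta_0$; this comes out of the proof.

\begin{proof}
Take $\delta_i\to0$, $T_i=|\Lambda|/\delta_i^2$ and $B_i=B(\zeta_{\delta_i},\delta_ir)$. For (b) it is enough to treat $w=0$, $r=1$ and all $s$, by rescaling $\delta$. We check the two conditions of Lemma~\ref{rate}.

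\emph{Step 1: the upper rate.} Define $\cE_n$ as $\cE=\cE(w,r)$, but with $j$ restricted to $1\le j\le n$. Rescale by $\delta_i$ in Eq.~(\ref{P}) and linearize the first $n$ iterates. Since $\nu\le|\cdot|/|\Lambda|$ and the empty sectors carry no mass, $\limsup T_iP_i(n)\le|\cE_n|$. Moreover $1-S_i(L)\le nP_i(0)+LP_i(n)$. Letting $n\to\infty$ gives condition (i) with $c_+=\Phi(w,r)\le\pi r^2$.

\emph{Step 2: transport along a chain.} Fix a drained sector and its chain, with outlet $\gamma$. By Moser's theorem \cite{moser}, near $p_l$ there are analytic coordinates in which
\[
f(u,v)=\big(ue^{\omega_l(E)},ve^{-\omega_l(E)}\big),\qquad E=uv,\qquad\omega_l(0)=\lambda_l>0 .
\]
Choose the signs so that the quadrant of the chain is $u,v>0$. Define the entrance and exit phases
\[
a=-\frac{\log v}{\omega_l(E)},\qquad b=\frac{\log u}{\omega_l(E)},\qquad\text{so that}\quad b=a+\frac{\log E}{\omega_l(E)} .
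\]
The pairs $(a,E)$ and $(b,E)$ are analytic coordinates near the stable and the unstable separatrix, respectively, and $f$ adds $1$ to the phase. Iterating $f$ extends them to a neighborhood of any compact arc of these separatrices.

On the connection from $p_l$ to $p_{l+1}$, the change from exit to entrance coordinates preserves $\{E=0\}$ and commutes with the unit shift. It is therefore defined for all $b\in\R$ and small $E$, and has the form
\[
a'=\varphi_l(b)+O(E),\qquad E'=E\,\psi_l(b)(1+O(E)).
\]
Here $\varphi_l(b)-b$, $\psi_l(b)>0$ and the remainders are analytic and $1$-periodic in $b$. With $h=\log E$ we obtain a recursion of separatrix map type \cite{chirikov}:
\begin{equation}
b_l=a_l+\frac{h_l}{\lambda_l}+\dots,\qquad a_{l+1}=\varphi_l(b_l)+\dots,\qquad h_{l+1}=h_l+\log\psi_l(b_l)+\dots
\label{rec}
\end{equation}
The omitted terms and their first derivatives are $O(|h_l|e^{h_l})$ as $h_l\to-\infty$. If $x$ has entrance data $(a_1,h_1)$ with $h_1$ very negative, its orbit follows the chain. The point $f^nx$ has exit coordinates $(b_N+n,e^{h_N})$ at $p_N$ whenever $b_N+n$ lies in a fixed compact interval.

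\emph{Step 3: the limiting exit phase.} Near $\zeta_0$ use the coordinates $(u,v)$ if $\zeta_0=p_1$, and $(E,a-a(\zeta_0))$ otherwise. Their differentials give linear coordinates $z=(\xi,\eta)$ on the tangent plane. The sector is $\{\xi>0,\eta>0\}$ in the first case and $\{\xi>0\}$ in the second. Let $x_i(z)$ be the point with coordinates $\delta_iz$. It equals $\exp_{\zeta_0}(\delta_iz)$ up to $o(\delta_i)$, and $z\mapsto x_i(z)$ multiplies areas by $\delta_i^2(1+o(1))$. Its entrance data are
\begin{align*}
h_1&=2\log\delta_i+\log(\xi\eta),&a_1&=-(\log\delta_i+\log\eta)/\lambda_1+o(1)&&\text{if }\zeta_0=p_1,\\
h_1&=\log\delta_i+\log\xi,&a_1&=a(\zeta_0)+o(1)&&\text{otherwise.}
\end{align*}
The errors are small in $C^1$ on compact subsets of the sector.

It suffices to check condition (ii) along subsequences on which all the numbers $(\log\delta_i)/\lambda_l$ converge modulo $1$, provided that the bound does not depend on the subsequence. Along such a subsequence, by Eq.~(\ref{rec}) and periodicity, $b_N$ minus a suitable integer converges in $C^1$ on compact sets to a function $F(z)$. This function is the last term $b_N$ of the exact recursion
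\[
b_l=a_l+\frac{h_l}{\lambda_l}+c_l,\qquad a_{l+1}=\varphi_l(b_l),\qquad h_{l+1}=h_l+\log\psi_l(b_l),
\]
with constants $c_l\in[0,1]$. The recursion starts from $(a_1,h_1)=(-\lambda_1^{-1}\log\eta,\log(\xi\eta))$ in the first case and from $(0,\log\xi)$ in the second. Thus $F$ is analytic. Since $\varphi_l(b)-b$ and $\log\psi_l$ are periodic, there is $C_0$, independent of the $c_l$, such that
\begin{equation}
\Big|F-a_1-h_1\sum_{l=1}^N\lambda_l^{-1}\Big|\le C_0,\qquad\Big|\frac{\partial F}{\partial\log\xi}\Big|\le C_0 .
\label{Fbound}
\end{equation}
For each fixed $\eta$, the analytic function $\xi\mapsto F$ is unbounded, so its derivative has only isolated zeros. In the first case we also have $F(Az)=F(z)+1$. Put $Z=F^{-1}(\cG)$.

\emph{Step 4: the lower rate.} Fix a compact rectangle in the sector. By Step 3 there are integers $n_i\to\infty$ such that
\[
\tau_i(z):=f^{n_i}x_i(z)\longrightarrow\gamma(F(z)-n_0)
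\]
in $C^1$ on the rectangle. We choose the integer $n_0$ so large that the limit arc lies close to $p_N$, in the Moser chart, and avoids $\zeta_0$.

For almost every $z\in\cE$ in the rectangle and for large $i$, the point $x_i(z)$ belongs to $B_i$ and does not return to it at the times $1,\dots,n_i$. Indeed, suppose first that $\zeta_0=p_1$, and discard the null set of $z$ with some $A^jz$ on $\partial\D(w,r)$. The first iterates are controlled by linearization. After a bounded number of them, $u/\delta_i$ is too large for the orbit to be in $B_i$, and $u$ keeps growing while the orbit stays in the chart. If $\zeta_0\ne p_1$, the orbit first follows the forward orbit of $\zeta_0$, which stays away from $\zeta_0$. In both cases it then follows connections and saddles which do not contain $\zeta_0$, because the $p_l$ are distinct.

Let $1\le L_i=o(T_i)$ and $r_i=(|w|+r+1)\delta_i$. Then $B_i\subset B(\zeta_0,r_i)$ and $\nu(R_{L_i}(\zeta_0)<2r_i)=O(L_i\delta_i^2)\to0$. Apply Lemma~\ref{noreturn} on each segment $\eta=\text{const}$ and integrate in $\eta$ by dominated convergence. For all $z\in\cE\cap Z$ in the rectangle, outside a set of area $o(1)$, the point $x_i(z)$ lies in $\Lambda\cap B_i$ and does not return to $B_i$ up to time $L_i$. We exhaust each drained sector by rectangles and use Eq.~(\ref{P}) to get
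\begin{equation}
\liminf T_iP_i(L_i)\ge\sum_{\text{drained sectors}}|\cE\cap Z| .
\label{lower}
\end{equation}
Since $P_i$ is nonincreasing, the restriction $L_i\ge1$ is harmless.

\emph{Step 5: conclusion.} If $q=1$, then $Z$ has full measure in the sector, because $\partial_\xi F\neq0$ almost everywhere. In case (a) the right side of Eq.~(\ref{lower}) is therefore $\Phi(w,r)$, and Lemma~\ref{rate} gives Eq.~(\ref{law}).

For (b), take $\varrho$ so small that $V=\{0<\xi<\varrho,\ \varrho e^{-\lambda_1}\le\eta<\varrho\}$ lies in $\D(0,1)$. Fix $\eta$, and let $\log\xi$ range over the interval of length $(2C_0+1)/\sum_l\lambda_l^{-1}$ which ends at $\log\varrho$. By Eq.~(\ref{Fbound}), $F$ covers an interval of length $1$ and is $C_0$-Lipschitz in $\log\xi$. The values of $\log\xi$ with $F\in\cG$ thus have measure at least $q/C_0$. Hence $|V\cap Z|\ge c>0$, with $c$ independent of the subsequence.

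If $\zeta_0\ne p_1$, then $V\subset\cE$. If $\zeta_0=p_1$, the sets $A^jV$ are disjoint and $Z$ is $A$-invariant. Sending each point of $V\cap Z$ to its last iterate in $\D(0,1)$ is then an injective area-preserving map into $\cE\cap Z$. In both cases $|\cE\cap Z|\ge c$, and Lemma~\ref{rate} gives (b).
\end{proof}

\begin{corollary}\label{gev}
Under hypothesis (a), with $Q\ne\emptyset$, the normalized maxima $g_i(R_m(\zeta_0))$ converge to GEV laws with the parameters (\ref{shape}) for $d=2$. For $g_1$ the location parameter is
\[
\mu=\tfrac12\log(\pi\vartheta m/|\Lambda|).
\]
Under hypothesis (b), any GEV limit of the affinely normalized maxima has the shape parameter (\ref{shape}) for $d=2$.
\end{corollary}

\begin{proof}
The first claim follows from $\Phi(0,r)=\pi\vartheta r^2$. Under (b), a subsequence of $\sqrt m\,R_m$ converges to a variable $R$ for which $-\log\mathrm{Prob}(R\ge r)$ is comparable to $r^2$ on $(0,\infty)$. By convergence of types, a GEV limit has the same type as $g_i(R)$. The support and the tail of $g_i(R)$ then force the stated value of $\kappa$.
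\end{proof}

It is classical that a positive extremal index, when it exists, leaves $\kappa$ unchanged \cite{leadbetter}. Corollary~\ref{gev} establishes its existence under (a), and reaches the conclusion on $\kappa$ without it under (b).

The law under $\nu$ is the one seen on a single long orbit. For sliding blocks this is Birkhoff's theorem. For disjoint blocks one sees $\nu$ conditioned on an ergodic component of $f^m$. Only finitely many such sets occur as $m$ varies, by Pesin's spectral decomposition \cite{pesin}, so Lemma~\ref{change} and Eq.~(\ref{inv}) give the same limits.

Hypothesis (a) can hold on a genuine barrier. Take a hyperbolic toral automorphism $T$ with positive eigenvalues. Near the origin, in the coordinates $I=|z|^2/2$ and $\phi=\arg z$, it reads $(I,\phi)\mapsto(I|Te_\phi|^2,\arg Te_\phi)$, where $e_\phi$ is the unit vector of angle $\phi$. This formula is analytic across $I=0$. Two copies of the blown-up torus therefore glue into an analytic area-preserving system, in which the circle $I=0$ is a barrier with four saddles between two seas. In each sea the outlets are the two unstable half-lines of $T$. Almost every stable line of $T$ contains a point which returns infinitely often to a Pesin block, and all crossings with such a line are captured. Hence $q=1$.

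\subsection{The mixing time}

Let $d_m(\zeta)$ be the Kolmogorov distance from the law of $g_1(R_m(\zeta))$ to the family of Gumbel laws, with free location and scale. Given a tolerance $d_0$, let $m_*(\zeta)$ be the least block length from which on $d_m(\zeta)\le d_0$. This is a form of the mixing time of \cite{flv} which does not depend on a fitting procedure.

\begin{corollary}\label{time}
Assume hypothesis (a) and let $w\in Q$. Suppose that $\zeta_0$ is a saddle or has an empty side. If $\delta\to0$ and $m\delta^2/|\Lambda|\to s$, then $d_m(\zeta_\delta)\to d(s)$, where $d(s)$ is determined by $\Phi(w,\cdot)$ and satisfies
\[
0<d(s)\le e^{-\pi r_0^2s}\quad\text{for some }r_0>0,\qquad\lim_{s\to0}d(s)=0 .
\]
In particular, if $d_0<d(s)$, then $\liminf_{\delta\to0}\delta^2m_*(\zeta_\delta)\ge s|\Lambda|$.
\end{corollary}

\begin{proof}
The hypotheses give $0<\vartheta<1$. For almost every $z$, membership in $\cE(w,r)$ is locally constant in $(w,r)$, so $\Phi$ is continuous. Hence $\Phi(w,r)/r^2=\Phi(w/r,1)\to\pi\vartheta$ as $r\to\infty$. For $r$ up to some $r_0>0$, the disc $\D(w,r)$ lies in $Q$ and, at a saddle, is disjoint from its images. There $\Phi(w,r)=\pi r^2$.

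The limit in Eq.~(\ref{law}) is thus a continuous survival function, the convergence is uniform in $r$, and $d_m(\zeta_\delta)$ converges to the distance $d(s)$ of the limit law from the Gumbel family. Gumbel laws correspond to survival functions $e^{-cr^a}$, and they form a closed set among nondegenerate laws. Since $\vartheta\ne1$, $\Phi(w,\cdot)$ is not a power, so $d(s)>0$. Comparison with $e^{-s\pi r^2}$, which agrees with the limit for $r\le r_0$, gives the upper bound. Comparison with $e^{-s\pi\vartheta r^2}$ gives the limit as $s\to0$.
\end{proof}

The quality of the fit is therefore not monotone in $m$. It is good when $m\delta^2$ is small, because the target is indistinguishable from $\zeta_0$. It deteriorates when $m\delta^2$ is of order one, and it recovers when $m\delta^2$ is a large constant. The function $d(s)$ contains no information on the speed of mixing. The same divergence of $m_*$ occurs in the example above, where the motion in the sea is that of a toral automorphism.

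At distance $\delta$ from a barrier with one empty side, the crossover is elementary:
\[
\Phi(r)=\pi r^2\quad(r\le1),\qquad\Phi(r)=\pi r^2-r^2\arccos(1/r)+\sqrt{r^2-1}\quad(r>1).
\]
Let $u_1<u_2<u_3$ be the quantiles of orders $e^{-4y},e^{-2y},e^{-y}$ of the limit law for $g_1$. The Pickands-type expression $\log_2[(u_3-u_2)/(u_2-u_1)]$ equals $\kappa$ for any GEV law \cite{pickands}. Here it vanishes for $\pi s\ge4y$. For $2y\le\pi s<4y$ it is negative, because $u_3-u_2=\frac12\log2$ while $\Phi(r)<\pi r^2$ for $r>1$ gives $u_2-u_1>\frac12\log2$. This shape parameter thus reaches zero from below, which is the sign of the deviation reported in \cite{flv}.

\subsection{The array of vortices}

Let $f$ be the time-$2\pi$ map of Eq.~(\ref{psi}) on the flat torus $\R/4\pi\Z\times\R/2\pi\Z$. It is analytic. We assume that
\[
\lambda:=2\pi\alpha\mathcal J_0(\epsilon)>0 .
\]
Following \cite{bachelard}, put $X=x+\alpha C_\epsilon(t)\cos y$. Since $\dot C_\epsilon=\sin(\epsilon\sin t)$, the equations of motion become
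\[
\dot X=\alpha\cos y\,[\sin(\epsilon\sin t)-\sin(X+\epsilon\sin t)],\qquad\dot y=\alpha\cos(X+\epsilon\sin t)\sin y .
\]
The cell $0<X<2\pi$, $0<y<\pi$ is invariant, and the motion on its boundary can be solved.

On the barriers $X=0,2\pi$, the quantity $\log\tan(y/2)$ has derivative $\alpha\cos(\epsilon\sin t)$, so it increases by $\lambda$ in each period. On the walls, $U=\cot(X/2)$ satisfies
\[
\dot U=\pm\alpha[U\cos(\epsilon\sin t)-\sin(\epsilon\sin t)],
\]
with the upper sign at $y=0$ and the lower sign at $y=\pi$. The period map of $U$ is affine with slope $e^{\pm\lambda}$. Hence the boundary carries exactly six fixed points: the four corners and one more point on each wall. All are saddles with multipliers $e^{\pm\lambda}$. The reflection symmetry about each wall makes $Df$ diagonal at these points.

Boundary tracers move from the saddle of the lower wall to the lower corners, up the barriers, and from the upper corners to the saddle of the upper wall. Let $\gamma_*$ be the unstable separatrix of this last saddle which enters the cell. For a sea inside the cell, the outer sectors at every boundary point are empty, and the inner ones start chains with the same outlet $\gamma_*$.

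It remains to compute $\vartheta$. For $A=\mathrm{diag}(e^{\lambda},e^{-\lambda})$, the function $j\mapsto|A^jz|^2$ is convex, so an orbit which leaves $\D=\D(0,1)$ does not come back. Also $|\D\cap A^{-1}\D|=4\arctan e^{-\lambda}$, shared equally among the quadrants; this gives the extremal index found for toral automorphisms in \cite{carvalho}. We have proved the following.

\begin{corollary}\label{vortex}
Let $\Lambda$ be a sea in the cell and $q$ the share of $\gamma_*$. If $q>0$, Theorem~\ref{main}(b) holds at every point of the boundary of the cell. If $q=1$, Theorem~\ref{main}(a) and Corollaries~\ref{gev} and \ref{time} hold at every such point, with
\[
\vartheta=\begin{cases}1/2&\text{on the barriers and walls, off the saddles},\\ \theta/2&\text{at the two saddles inside the walls},\\ \theta/4&\text{at the four corners},\end{cases}
\qquad\theta=1-\frac4\pi\arctan e^{-2\pi\alpha\mathcal J_0(\epsilon)} .
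\]
\end{corollary}

For the values $\alpha=1$, $\epsilon=0.63$ quoted in \cite{flv}, the formulas give $\lambda\approx5.7$ and $\theta\approx0.996$. With one observation per period, clustering is thus very weak. A corner differs from a barrier point through the location parameter of $g_1$, which is lower by $\frac12\log(2/\theta)\approx0.35$. Almost all of this difference comes from the opening angle of the cell.

\subsection{Degenerate fixed points}\label{sec:deg}

We return to a $C^2$ map $f$. Suppose that near a fixed point $p$ the metric is Euclidean and $f$ is the time-one map of a steady flow. Let its stream function $H$ be a homogeneous polynomial of degree $k\ge3$ which has zeros on the unit circle, all of them simple. The zero rays are alternately incoming and outgoing, and they cut the plane into sectors $Q_l$. Let $H_l$ be the maximum of $|H|$ on the unit arc of $Q_l$. Let $q_l$ be the share of the outgoing separatrix which bounds $Q_l$, parametrized near $p$ by the time of the flow.

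\begin{theorem}\label{degenerate}
For every $r>0$, the limit points of $\nu\big(R_m(p)\ge r(|\Lambda|/m)^{1/k}\big)$ as $m\to\infty$ lie between
\[
\exp\Big(-r^k\sum_lH_l\Big)\qquad\text{and}\qquad\exp\Big(-r^k\sum_lq_lH_l\Big).
\]
If all $q_l=1$, the maxima converge to GEV laws with the parameters (\ref{shape}) for $d=k$. If some $q_l>0$, any GEV limit has the shape parameter (\ref{shape}) for $d=k$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{rate} to $B_i=B(p,r_i)$, with $r_i\to0$ and $T_i=|\Lambda|/r_i^k$. Fix a small disc $U$ around $p$, and let $W_i$ be the union of the sets $\{x\in U\cap Q_l:|H|<H_lr_i^k\}$. It contains $B_i$ up to a null set, and its area tends to zero. The flow enters $W_i$ only through short arcs of $\partial U$ next to the incoming rays. The flux through an arc is the variation of $H$ along it, so $|W_i\setminus fW_i|\le r_i^k\sum_lH_l$. Therefore
\begin{equation}
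1-S_i(L)\le\nu(W_i)+\frac L{T_i}\sum_lH_l ,
\label{flux}
\end{equation}
which is condition (i).

Near the outgoing ray of $Q_l$ use the coordinates $(b,E)$, where $b$ is the time elapsed since crossing $\partial U$ and $E=|H|$. The area element is $db\,dE$. Fix $0<y<H_l$. The streamline $E=yr_i^k$ comes within $(y/H_l)^{1/k}r_i$ of $p$, and the speed in $B_i$ is $O(r_i^{k-1})$. The streamline thus stays in $B_i$ during a time interval of length at least a constant times $r_i^{2-k}$, which tends to infinity. For large $i$, each point $\tau_i(b)=(b,yr_i^k)$ with $0<b<1$ therefore has a backward iterate in $B_i$ along this streamline. Send it to the most recent one. This assignment is injective in $(l,b,y)$ and preserves area, being given piecewise by iterates of $f^{-1}$.

The curves $\tau_i$ converge in $C^1$ to the separatrix. For $L_i=o(T_i)$, Eq.~(\ref{flux}) with radius $2r_i$ verifies the hypothesis of Lemma~\ref{noreturn}, which we apply with $F(b)=b$. Integrating over $y$ and using Eq.~(\ref{P}), we get $\liminf T_iP_i(L_i)\ge\sum_lq_lH_l$. This is condition (ii). The statements on the GEV parameters follow as in Corollary~\ref{gev}.
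\end{proof}

An example is Katok's map of the torus \cite{katok} with the power-law slowdown of \cite{psz} and exponent $1/2$. Its local stream function is proportional to $uv(u^2+v^2)$, and its sea has full area. Its outgoing separatrices are dense half-leaves of a continuous foliation transversal to the stable one, so they cross a stable lamination of positive area and all $q_l$ are positive. The closest approach to $p$ is then of order $m^{-1/4}$, although the local dimension is $2$. For $g_3$ the only possible limiting shape parameter is $-1/(4\beta)$, instead of $-1/(2\beta)$.

\section{Final Remarks}

We have obtained extreme value laws at barriers and unstable fixed points from the local geometry and from the fate of the outgoing separatrices, with no control on the rest of the phase space. The laws give a precise meaning to the diagnostic of \cite{flv}, and they change its interpretation. The asymptotic shape parameter does not separate a drained barrier from a hyperbolic fixed point; the location parameter does. The shape parameter detects degenerate fixed points. The slow convergence at targets near these structures is a crossover at block length $\delta^{-2}$. By contrast, the factorization of consecutive blocks in Lemma~\ref{factor} sets in at a length which is uniform in the target.

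The hypotheses should be kept in mind. We have not proved that the flow (\ref{psi}) has a sea of positive area, or that $\gamma_*$ has positive or full share; Corollary~\ref{vortex} reduces the problem to these properties. Corollary~\ref{time} bounds the mixing time only from below, and no general upper bound should be expected, since the displaced target may itself be periodic or lie in a small island. Our statements concern the distribution of the maxima, sampled once per period, and not the error of a particular estimator. Barriers along which tracers circulate without any outlet, and no-slip walls under time-dependent forcing, remain to be studied.

\end{document}
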